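\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Reflection symmetries of fans]{Reflection symmetries of arbitrary fans: cohomology, intersection cohomology and quotients}
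\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a finite reflection group preserving a fan $\Sigma$, which need not be rational, simplicial, polytopal or complete. Let $\Sigma_W$ be the associated hybrid fan; if $\Sigma$ is the normal fan of a $W$-stable polytope, then $\Sigma_W$ is the normal fan of a fundamental region of that polytope. We prove that the $W$-invariants of the cohomology ring and of the combinatorial intersection cohomology of $\Sigma$ are canonically isomorphic to the cohomology ring and the intersection cohomology of $\Sigma_W$. The second isomorphism respects Lefschetz operators and Poincar\'e pairings. For every simplicial fan it gives an explicit ring isomorphism, which specializes to the theorem of Gui--Hu--Liu for the fan of Weyl chambers. For every rational fan we show that $X(\Sigma)/W$ is the toric variety $X(\Sigma_W)$.
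\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group in an $n$-dimensional Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_r$, simple reflections $s_1,\dots,s_r$ and closed dominant chamber $D$. If $P\subset V$ is a $W$-stable $n$-dimensional polytope, then $P\cap D$ is a fundamental region for the action of $W$ on $P$. Suppose that $P$ is a $W$-permutohedron, so that its normal fan consists of the Weyl chambers and their faces. Gui, Hu and Liu \cite{GHL} constructed a ring isomorphism
\begin{equation}\label{eq-GHL}
H^*(X(P\cap D);\mathbb{Q})\cong H^*(X(P);\mathbb{Q})^W
\end{equation}
for the associated toric varieties in all Lie types. For noncrystallographic $W$ they proved the same statement for the rings defined by Danilov's presentation. The classical types and rank two had been treated by Horiguchi, Masuda, Shareshian and Song \cite{HMSS} and by Song \cite{Song}.

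Both sides of \eqref{eq-GHL} make sense for any $W$-stable fan $\Sigma$ in $V$. Call a pair $(\sigma,J)$ with $\sigma\in\Sigma$ and $J\subseteq[r]$ \emph{admissible} if $s_j\sigma=\sigma$ for all $j\in J$ and $\langle\alpha_i,\cdot\rangle\ge0$ on $\sigma$ for all $i\notin J$. Put
\[
\sigma_J:=\sigma+\cone(-\alpha_j\mid j\in J),\qquad
\Sigma_W:=\{\sigma_J\mid(\sigma,J)\text{ admissible}\}.
\]
Then $\Sigma_W$ is a fan, and it is the normal fan of $P\cap D$ when $\Sigma$ is that of $P$ (Proposition \ref{prop-hybrid}). This is our formulation of the \emph{hybrid fan}, a notion due to Crowley and Simpson and studied by Gui \cite{Gui}.

Any fan, rational or not, has a bigraded cohomology ring
\[
H(\Sigma):=\bigoplus_{p,q}H^q(\Sigma,\Omega^p),\qquad \Omega^p(\sigma):=\Lambda^p(\sigma^\perp).
\]
For a complete rational fan these groups compute the cohomology of the toric variety $X(\Sigma)$ \cite[section 12]{Danilov}; see also \cite{Brion}. Any fan also has a combinatorial intersection cohomology $\IH(\Sigma)$ \cite{BBFK,BL}, which we recall in Section \ref{sec-IH}. For polytopes that are not simple, it is $\IH$ that satisfies Poincar\'e duality and the hard Lefschetz theorem. This leads to the following question.

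\begin{question}\label{ques}
Does $\Sigma_W$ compute the $W$-invariants of $H(\Sigma)$ and $\IH(\Sigma)$ for every $W$-stable fan $\Sigma$? In the rational case, is $X(\Sigma)/W$ isomorphic to $X(\Sigma_W)$?
\end{question}

To our knowledge, the strongest results in this direction are the following three. Crowley, Gong and Simpson \cite{CGS} proved $X(P)/W\cong X(P\cap D)$ when $P$ is rational with respect to a $W$-stable lattice, together with an affine version; this extended \cite{Blume,Gong24}. Gong \cite[Theorem 1.4]{Gong26} obtained an explicit ring isomorphism without rationality, also for parabolic subgroups, for simple polytopes with no vertex on a reflecting hyperplane. He also treated all symmetric polygons. Gui \cite[Theorem 1.2]{Gui} proved the equality of Poincar\'e polynomials for complete simplicial fans, and anticipated isomorphisms of cohomology and of varieties behind it.

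We answer Question \ref{ques} with no hypothesis on the fan. Let $\pr\colon V\to D$ send each vector to the nearest point of $D$.

\begin{theorem}\label{thm-main}
Let $W$ be any finite reflection group in $V$, and let $\Sigma$ be any $W$-stable fan in $V$.
\begin{enumerate}
\item\label{main-1} There is a canonical isomorphism of bigraded rings $H(\Sigma)^W\cong H(\Sigma_W)$.
\item\label{main-2} There is a canonical isomorphism of bigraded vector spaces
\[
\Psi\colon \IH(\Sigma)^W\xrightarrow{\ \sim\ }\IH(\Sigma_W),
\]
and $\Psi(fa)=(f\circ\pr)\,\Psi(a)$ for every $W$-invariant conewise linear function $f$ on $\Sigma$ and every $a\in\IH(\Sigma)^W$.
\item\label{main-3} If $\Sigma$ is complete, then so is $\Sigma_W$, and $\Psi(a\cdot b)=\Psi(a)\cdot\Psi(b)$ for the Poincar\'e pairings $\IH^{2k}\times\IH^{2n-2k}\to\IH^{2n}$.
\end{enumerate}
\end{theorem}

For simplicial fans $\Psi$ can be written down. Choose a generator $v_\rho$ of each ray $\rho$ of a simplicial fan $\Sigma$, and set
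\[
R(\Sigma):=\R[X_\rho\mid\rho\text{ a ray of }\Sigma]/(\mathcal I+\mathcal J).
\]
Here $\mathcal I$ is generated by the monomials $X_{\rho_1}\cdots X_{\rho_k}$ such that $\rho_1,\dots,\rho_k$ lie in no common cone, and $\mathcal J$ is generated by the forms $\sum_\rho\langle m,v_\rho\rangle X_\rho$ with $m\in V$. We choose the generators so that $v_{w\rho}=wv_\rho$. The rays of $\Sigma_W$ are generated by the $v_\rho$ lying in $D$ and by the negative simple coroots $-\alpha_i^\vee$. We call the corresponding variables $x_\rho$ and $y_i$.

\begin{theorem}\label{thm-ring}
Let $\Sigma$ be any $W$-stable simplicial fan. Then $\Sigma_W$ is simplicial, and there is a graded ring isomorphism $\varphi\colon R(\Sigma_W)\to R(\Sigma)^W$ given by
\begin{equation}\label{eq-phi}
\varphi(x_\rho)=\sum_{\rho'\in W\rho}X_{\rho'},\qquad
\varphi(y_i)=\sum_{\rho}\langle\varpi_i,v_\rho^+-v_\rho\rangle X_\rho .
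\end{equation}
The last sum is over all rays of $\Sigma$, the $\varpi_i$ are the fundamental weights, and $v^+$ is the point of $Wv$ in $D$. In particular, $R(\Sigma)^W$ is generated by the orbit sums of the variables.
\end{theorem}

For the fan of Weyl chambers, $\varphi$ is the isomorphism of \cite{GHL}, up to rescaling the variables. The formula \eqref{eq-phi} goes back to \cite{HMSS}. Compared with \cite{Gong26}, Theorem \ref{thm-ring} allows vertices on reflecting hyperplanes in every dimension, as well as fans that are not polytopal or not complete. For complete fans it lifts the numerical equality of \cite{Gui} to a ring isomorphism.

Theorem \ref{thm-main} also covers polytopes that are neither simple nor rational, such as the regular $600$-cell with any reflection subgroup of $H_4$. For a polytope $P$, write $\IH(P)$ for the intersection cohomology of its normal fan and $\ell_P$ for its support function. Put $h_k(P):=\dim\IH^{2k}(P)$, and $g_k(P):=h_k(P)-h_{k-1}(P)$ for $k\le n/2$. These are the toric $h$- and $g$-numbers of the polar polytope.

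\begin{corollary}\label{cor-polytope}
For every $W$-stable $n$-dimensional polytope $P$ there is a canonical graded isomorphism $\IH(P)^W\cong\IH(P\cap D)$. It respects the Poincar\'e pairings and carries multiplication by $\ell_P$ to multiplication by $\ell_{P\cap D}$. Consequently $h_k(P\cap D)\le h_k(P)$ and $g_k(P\cap D)\le g_k(P)$.
\end{corollary}

The proofs in \cite{GHL,Gong26} use that two distinct facets in one orbit are disjoint, which already fails for a simplex. We work with sheaves instead. An equivariant sheaf $\cF$ on $\Sigma$ gives a sheaf $\sigma_J\mapsto\cF(\sigma)^{W_J}$ on $\Sigma_W$, whose cohomology is the invariant part of that of $\cF$. We apply this to the Koszul complex of the intersection cohomology sheaf of $\Sigma$, and compare the result, one cone at a time, with the corresponding complex of $\Sigma_W$.

When a lattice is present, the statement holds for the varieties themselves. The next theorem, proved in Section \ref{sec-var}, is due to \cite{CGS} in the affine and projective cases. In general, the existence of the quotient as a variety is part of the assertion.

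\begin{theorem}\label{thm-var}
Let $\Sigma$ be any $W$-stable fan that is rational with respect to a $W$-stable lattice. There is a finite morphism $\pi\colon X(\Sigma)\to X(\Sigma_W)$ of complex varieties that identifies $X(\Sigma_W)$ with $X(\Sigma)/W$. If $\Sigma$ is complete and simplicial, then $\pi$ induces the map \eqref{eq-phi} on cohomology.
\end{theorem}

\section{Preliminaries}

\subsection{Notations}

We identify $V$ with its dual by the inner product $\langle\cdot,\cdot\rangle$. The roots need not span $V$. A fan is a finite nonempty collection of strongly convex polyhedral cones, closed under taking faces, in which any two cones meet in a common face.

$[r]:=\{1,\dots,r\}$, and $\alpha_i^\vee:=2\alpha_i/\langle\alpha_i,\alpha_i\rangle$.

$\varpi_1,\dots,\varpi_r$: the vectors in the span of the roots with $\langle\varpi_i,\alpha_j^\vee\rangle=\delta_{ij}$.

$W_J$: the subgroup generated by the $s_j$ with $j\in J$.

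$D_J:=\{v\in V\mid\langle\alpha_j,v\rangle\ge0\text{ for all }j\in J\}$, so that $D=D_{[r]}$.

$V_\sigma$, $\sigma^\circ$: the linear span and the relative interior of a cone $\sigma$.

$[\sigma]$, $\partial\sigma$: the sets of all faces and of proper faces of $\sigma$. We write $\tau\le\sigma$ for $\tau\in[\sigma]$, and $0$ for the zero cone.

$|\Sigma|$: the union of the cones of $\Sigma$.

We use the following standard facts \cite[sections 1.3 and 1.12]{Humphreys}.
\begin{enumerate}
\item[(W1)] Each $W_J$-orbit meets $D_J$ in exactly one point $v$, and $v-wv\in\cone(\alpha_j\mid j\in J)$ for all $w\in W_J$.
\item[(W2)] The stabilizer in $W_J$ of $v\in D_J$ is generated by the $s_j$, $j\in J$, that fix $v$.
\item[(W3)] $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$.
\end{enumerate}
The polar cone of $D_J$ is $\cone(-\alpha_j\mid j\in J)$. Hence every $u\in V$ has a unique expression
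\begin{equation}\label{eq-pr}
u=v-\sum_{j\in J}t_j\alpha_j^\vee,\qquad v\in D_J,\quad t_j\ge0,\quad t_j\langle\alpha_j,v\rangle=0,
\end{equation}
and $v$ is the point of $D_J$ nearest to $u$. For $J=[r]$ we have $v=\pr(u)$, and we put $\supp(u):=\{j\mid t_j>0\}$. The map $\pr$ is known as the Langlands retraction; see \cite{Drinfeld}.

\subsection{Intersection cohomology of fans}\label{sec-IH}

We give a fan $\Sigma$ the topology whose nonempty open sets are its subfans. A sheaf $\cF$ of real vector spaces on $\Sigma$ amounts to its stalks $\cF(\sigma)=\cF([\sigma])$ together with compatible restriction maps $\cF(\sigma)\to\cF(\tau)$ for $\tau\le\sigma$. It is flabby if and only if every map $\cF(\sigma)\to\cF(\partial\sigma)$ is onto. The kernel of this map is denoted by $\cF(\sigma,\partial\sigma)$. The sheaf of algebras $\Omega=\Omega_\Sigma$ has stalks $\Lambda(\sigma^\perp)$, and its restriction maps are the inclusions.

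Let $\cA$ be the sheaf of conewise polynomial functions, with linear functions in degree $1$. For a graded $\Sym V$-module $F$, put $\overline F:=F/VF$. A \emph{minimal extension sheaf} is a sheaf $\cL$ of graded $\cA$-modules such that $\cL(0)=\R$, each $\cL(\sigma)$ is a finitely generated free $\cA(\sigma)$-module, and
\begin{equation}\label{eq-min}
\overline{\cL(\sigma)}\longrightarrow\overline{\cL(\partial\sigma)}\quad\text{is bijective for all }\sigma\ne0.
\end{equation}

\begin{theorem}[{\cite{BBFK,BL,Karu}; see \cite[section 2]{Braden}}]\label{thm-L}
Every fan $\Sigma$ has a minimal extension sheaf $\cL=\cL_\Sigma$. It is flabby, and it equals $\cA$ if $\Sigma$ is simplicial. Moreover:
\begin{enumerate}
\item\label{L-1} $\cL$ is unique up to a unique isomorphism that is the identity on $\cL(0)$.
\item\label{L-2} For $\sigma\ne0$, the module $\cL(\sigma)$ is generated in degrees $<\frac12\dim\sigma$, and $\cL(\sigma,\partial\sigma)$ is generated in degrees $>\frac12\dim\sigma$.
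\item If $\Sigma$ is complete, then $\cL(\Sigma)$ is free over $\Sym V$.
\end{enumerate}
\end{theorem}

Item \eqref{L-2} and the rigidity in \eqref{L-1} are consequences of Karu's hard Lefschetz theorem; see \cite[Theorem 2.6 and Corollary 2.7]{Braden}. By \eqref{L-1}, $\cL$ is canonically equivariant for any linear group preserving $\Sigma$.

For a graded $\Sym V$-module $F$, let $K(F):=\Lambda V\otimes F$ be the Koszul complex, with
\[
d(v_1\wedge\dots\wedge v_k\otimes a)=\sum_i(-1)^{i-1}v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k\otimes v_ia .
\]
We say that $\Lambda^kV\otimes F_l$ has \emph{Koszul degree} $k$ and \emph{weight} $k+l$. The differential preserves weights, and
\begin{equation}\label{eq-cartan}
d(m\wedge\xi)+m\wedge d\xi=m\xi\qquad(m\in V).
\end{equation}
We define
\[
\IH(\Sigma):=H_\bullet\bigl(K(\cL(\Sigma))\bigr),
\]
bigraded by Koszul degree and weight. For a complete fan only Koszul degree $0$ occurs, so this is the usual space $\overline{\cL(\Sigma)}$, and $\IH^{2k}(\Sigma)$ denotes its part of weight $k$. For the use of the Koszul complex for noncomplete toric varieties, see \cite{Weber}. If $\Sigma$ is simplicial, the part of Koszul degree $0$ is $\overline{\cA(\Sigma)}=R(\Sigma)$. Here $X_\rho$ is the conewise linear function with value $1$ at $v_\rho$ and value $0$ on the other rays.

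Since $\cL$ is flabby with free stalks, the multiplication of $\cL(0)=\R$ extends, cone by cone, to a graded $\cA$-bilinear map $\beta\colon\cL\times\cL\to\cL$. For a complete fan, $\beta$ induces the Poincar\'e pairing $\IH^{2k}\times\IH^{2n-2k}\to\IH^{2n}\cong\R$ of \cite[section 6]{BBFK}. The pairing does not depend on $\beta$; this is also the case $W=1$ of Proposition \ref{prop-pairing}.

We need the following well-known property of pyramids.

\begin{lemma}\label{lem-pyramid}
Let $\gamma=\delta+\rho$, where $\delta$ is a cone and $\rho$ is a ray not contained in $V_\delta$. Then $\overline{\cL(\gamma)}\to\overline{\cL(\delta)}$ is bijective.
\end{lemma}

\begin{proof}
Let $y$ be a nonzero linear function on $V_\gamma$ vanishing on $\delta$. For $\eta\le\delta$, projection along $\rho$ gives $\cA(\eta+\rho)=\cA(\eta)[y]$. Extend $\cL_{[\delta]}$ to $[\gamma]$ by assigning $\cL(\eta)[y]$ to $\eta+\rho$. The sections over $\partial(\eta+\rho)$ form the space $\cL(\eta)\oplus y\,\cL(\partial\eta)[y]$. The restriction from $\cL(\eta)[y]$ to this space is onto, and its kernel lies in $y\,\cL(\eta)[y]$. Thus \eqref{eq-min} holds and the extension is $\cL_{[\gamma]}$. In particular $\cL(\gamma)=\cL(\delta)[y]$.
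\end{proof}

\subsection{Combinatorics of hybrid fans}

From now on $\Sigma$ is $W$-stable. For complete simplicial fans, much of this subsection has a counterpart in \cite[section 4]{Gui}. We give full proofs because we need arbitrary fans and the precise face relation.

For $\sigma\in\Sigma$, let $b_\sigma\in\sigma^\circ$ be the sum of the unit vectors on the rays of $\sigma$. An element of $W$ that fixes a point of $\sigma^\circ$ stabilizes $\sigma$, and $b_{w\sigma}=wb_\sigma$. Thus $\sigma$ and $b_\sigma$ have the same stabilizer. Call $\sigma$ \emph{dominant} if $b_\sigma\in D$, and put
\[
S(\sigma):=\{i\mid s_i\sigma=\sigma\},\qquad
B(\sigma):=\{i\mid\alpha_i\text{ takes a negative value on }\sigma\}.
\]
By definition, $(\sigma,J)$ is admissible if and only if $B(\sigma)\subseteq J\subseteq S(\sigma)$. By (W1) and (W2), each $W$-orbit in $\Sigma$ contains exactly one dominant cone $\sigma$, and its stabilizer is $W_{S(\sigma)}$.

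\begin{lemma}\label{lem-dom}\leavevmode
\begin{enumerate}
\item\label{dom-1} The following are equivalent: $\sigma$ is dominant; $\sigma^\circ$ meets $D$; $B(\sigma)\subseteq S(\sigma)$.
\item\label{dom-2} Let $\sigma$ be dominant. Then $\alpha_i\in V_\sigma$ for $i\in B(\sigma)$, and $\alpha_i\in\sigma^\perp$ for $i\in S(\sigma)\setminus B(\sigma)$.
\item\label{dom-3} Let $(\sigma,J)$ be admissible. Then $\sigma\cap D_J\subseteq D$, and $v^+\in W_Jv\subseteq\sigma$ for all $v\in\sigma$. Each $W_J$-orbit of faces of $\sigma$ contains exactly one dominant cone $\tau$, whose stabilizer in $W_J$ is $W_{J\cap S(\tau)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is dominant, then $b_\sigma\in\sigma^\circ\cap D$. If $\sigma^\circ$ meets $D$ and $i\in B(\sigma)$, then $\alpha_i$ vanishes somewhere on $\sigma^\circ$, so $i\in S(\sigma)$. Finally, $\langle\alpha_i,b_\sigma\rangle$ is zero for $i\in S(\sigma)$ and nonnegative for $i\notin B(\sigma)$. This proves \eqref{dom-1}.

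For $i\in B(\sigma)$, some $v-s_iv$ with $v\in\sigma$ is a nonzero multiple of $\alpha_i$, and it lies in $V_\sigma$. For $i\in S(\sigma)\setminus B(\sigma)$, both $\alpha_i$ and $s_i\alpha_i=-\alpha_i$ are nonnegative on $\sigma$. This proves \eqref{dom-2}.

The first inclusion in \eqref{dom-3} holds by admissibility. The rest follows by applying (W1) and (W2) to $v$ and to the points $b_\tau$.
\end{proof}

By Lemma \ref{lem-dom}\eqref{dom-2}, we have an orthogonal product decomposition
\begin{equation}\label{eq-product}
\sigma_J=\sigma_{B(\sigma)}\times\cone(-\alpha_j\mid j\in J\setminus B(\sigma)),
\end{equation}
in which the first factor spans $V_\sigma$. In particular $\dim\sigma_J=\dim\sigma+|J\setminus B(\sigma)|$.

\begin{proposition}\label{prop-hybrid}
Let $(\sigma,J)$ and $(\tau,I)$ denote admissible pairs.
\begin{enumerate}
\item\label{hy-1} $\sigma_J=\{u\in V\mid\pr(u)\in\sigma,\ \supp(u)\subseteq J\}$.
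\item\label{hy-2} $\Sigma_W$ is a fan, and $\tau_I\le\sigma_J$ if and only if $\tau\le\sigma$ and $I\subseteq J$.
\item\label{hy-3} $|\Sigma_W|=\pr^{-1}(|\Sigma|)$, and $\pr$ maps $(\sigma_J)^\circ$ into $\sigma^\circ$.
\item\label{hy-4} If $\Sigma$ is simplicial, then so is $\Sigma_W$.
\item\label{hy-5} If $\Sigma$ is the outer normal fan of a $W$-stable $n$-dimensional polytope $P$, then $\Sigma_W$ is that of $P\cap D$, and $\ell_{P\cap D}=\ell_P\circ\pr$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{hy-1} The inclusion $\supseteq$ is clear. Let $u\in\sigma_J$, write it as in \eqref{eq-pr} for the set $J$, and put $J':=\{j\in J\mid t_j>0\}$. It suffices to show that $v\in\sigma$. Indeed, then $v\in\sigma\cap D_J\subseteq D$, so $\pr(u)=v$ and $\supp(u)=J'$.

Suppose $v\notin\sigma$, and choose $m$ with $m\le0$ on $\sigma$ and $\langle m,v\rangle>0$. By (W1), both conditions persist when we move $m$ into $D_J$ by an element of $W_J$. Having done so, let $m'$ be the average of $m$ over $W_{J'}$. Then $m'\le0$ on $\sigma$, the vector $m'$ is orthogonal to $\alpha_j$ for $j\in J'$, and $m-m'\in\cone(\alpha_j\mid j\in J')$. By (W3) we get $m'\in D_J$, and hence $m'\le0$ on $\sigma_J$. But $\langle m',u\rangle=\langle m',v\rangle=\langle m,v\rangle>0$, a contradiction.

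\eqref{hy-2} Applying \eqref{hy-1} to $b_\tau$ and to the vectors $-\alpha_i$, we see that $\tau_I\subseteq\sigma_J$ if and only if $\tau\le\sigma$ and $I\subseteq J$. The pair $(\sigma\cap\tau,I\cap J)$ is always admissible, and $\sigma_J\cap\tau_I=(\sigma\cap\tau)_{I\cap J}$ by \eqref{hy-1}. It remains to show that the faces of $\sigma_J$ are exactly the cones $\tau_I$ that it contains. This includes strong convexity, since $0_\varnothing=0$.

A face of $\sigma_J$ is cut out by some $m\in D_J$ with $m\le0$ on $\sigma$. It equals $\tau+\cone(-\alpha_i\mid i\in I)$, where
\[
\tau:=\sigma\cap m^\perp,\qquad I:=\{j\in J\mid\langle m,\alpha_j\rangle=0\}.
\]
The group $W_I$ fixes $m$ and stabilizes $\sigma$, so $I\subseteq S(\tau)$. Suppose that $x\in\tau$ and $\langle\alpha_j,x\rangle<0$. Then $j\in J$, and
\[
0\ge\langle m,s_jx\rangle=-\langle\alpha_j^\vee,x\rangle\langle m,\alpha_j\rangle
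\]
forces $j\in I$. Thus $B(\tau)\subseteq I$, and $(\tau,I)$ is admissible.

Conversely, let $(\tau,I)$ be admissible with $\tau\le\sigma$ and $I\subseteq J$. Choose $m$ with $m\le0$ on $\sigma$ and $\sigma\cap m^\perp=\tau$. By averaging, we may assume that $W_{J\cap S(\tau)}$ fixes $m$. For $j\in J\setminus S(\tau)$ we have $\langle\alpha_j,b_\tau\rangle>0$ and $s_jb_\tau\in\sigma\setminus\tau$. Hence $\langle m,s_jb_\tau\rangle<0$, which means that $\langle m,\alpha_j\rangle>0$. So $m$ cuts out the face $\tau_{J\cap S(\tau)}$ of $\sigma_J$, and $\tau_I$ is a face of this face by \eqref{eq-product}.

\eqref{hy-3} By \eqref{hy-1}, $\pr$ maps $|\Sigma_W|$ into $|\Sigma|$. Suppose that $\pr(u)\in\tau^\circ$ with $\tau\in\Sigma$. Then $\tau$ is dominant and $\supp(u)\subseteq S(\tau)$, so $u\in\tau_{S(\tau)}$. If moreover $u\in(\sigma_J)^\circ$, then $\sigma\le\tau$ by \eqref{hy-2}. As $\pr(u)\in\sigma$, we get $\sigma=\tau$.

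\eqref{hy-4} By \eqref{hy-2} and \eqref{eq-product}, the rays of $\sigma_J$ are the dominant rays of $\sigma$ and the rays through $-\alpha_j$, $j\in J$. The group $W_J$ permutes the unit vectors on the rays of $\sigma$, which form a basis of $V_\sigma$. So the number of its orbits on them is $\dim V_\sigma^{W_J}=\dim\sigma-|B(\sigma)|$. By Lemma \ref{lem-dom}\eqref{dom-3}, $\sigma_J$ has $\dim\sigma-|B(\sigma)|+|J|=\dim\sigma_J$ rays.

\eqref{hy-5} Let $x\in P\cap D$, let $\sigma$ be the normal cone of $P$ at $x$, and put $J:=\{j\mid\langle\alpha_j,x\rangle=0\}$. Then $J\subseteq S(\sigma)$. For $i\notin J$ and $v\in\sigma$, the inequality $\langle v,x-s_ix\rangle\ge0$ gives $\langle v,\alpha_i\rangle\ge0$. So $(\sigma,J)$ is admissible. The normal cone of $P\cap D$ at $x$ is the sum of those of $P$ and $D$, which is $\sigma_J$. Hence the normal fan of $P\cap D$ is a complete subfan of $\Sigma_W$, and so it equals $\Sigma_W$. On $\sigma_J$, both $\ell_{P\cap D}$ and $\ell_P\circ\pr$ equal $\langle x,\cdot\rangle$.
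\end{proof}

\section{Proof of Main Theorems}

\subsection{Descent of equivariant sheaves}

For a $W$-equivariant sheaf $\cF$ on $\Sigma$, define a sheaf $\cF_W$ on $\Sigma_W$ by
\[
\cF_W(\sigma_J):=\cF(\sigma)^{W_J}.
\]
Its restriction maps are induced by those of $\cF$, which makes sense by Proposition \ref{prop-hybrid}\eqref{hy-2}. The functor $\cF\mapsto\cF_W$ is exact. It does not preserve flabbiness, but the following lemma is enough for us.

\begin{lemma}\label{lem-descent}
If $\cF$ is flabby, then the natural map $\cF(\Sigma)^W\to\cF_W(\Sigma_W)$ is bijective, and $H^q(\Sigma_W,\cF_W)=0$ for $q>0$.
\end{lemma}

\begin{proof}
Put $F_\tau:=\cF(\tau,\partial\tau)$. By averaging, choose a $W$-equivariant family of projections $e_\tau\colon\cF(\tau)\to F_\tau$. For every subfan $\Theta$, the map
\[
\cF(\Theta)\to\bigoplus_{\tau\in\Theta}F_\tau,\qquad a\mapsto(e_\tau(a|_\tau))_\tau,
\]
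is bijective. This follows by induction from the exact sequence $0\to F_\tau\to\cF(\Theta)\to\cF(\Theta\setminus\{\tau\})\to0$, where $\tau$ is maximal in $\Theta$. Taking invariants and using Lemma \ref{lem-dom}\eqref{dom-3}, we obtain
\begin{equation}\label{eq-split}
\cF(\Sigma)^W=\bigoplus_{\tau\text{ dominant}}F_\tau^{W_{S(\tau)}},\qquad
\cF_W(\sigma_J)=\bigoplus_{\tau\le\sigma\text{ dominant}}F_\tau^{W_{J\cap S(\tau)}}.
\end{equation}
On each summand, a restriction map is either the inclusion or zero.

For dominant $\tau$, let $\iota_\tau\colon Z_\tau\to\Sigma_W$ be the inclusion of the subspace $Z_\tau:=\{\tau_I\mid B(\tau)\subseteq I\subseteq S(\tau)\}$. Let $\cG_\tau$ be the sheaf $\tau_I\mapsto F_\tau^{W_I}$ on $Z_\tau$. If $\tau\not\le\sigma$, then $Z_\tau\cap[\sigma_J]$ is empty. If $\tau\le\sigma$, then $B(\tau)\subseteq B(\sigma)\subseteq J$, so $Z_\tau\cap[\sigma_J]$ has the largest element $\tau_{J\cap S(\tau)}$. Therefore $\iota_{\tau*}$ is exact, and \eqref{eq-split} says that $\cF_W=\bigoplus_\tau\iota_{\tau*}\cG_\tau$. It follows that
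\[
H^q(\Sigma_W,\cF_W)=\bigoplus_{\tau\text{ dominant}}H^q(Z_\tau,\cG_\tau).
\]
On $Z_\tau$, taking global sections is the same as taking the stalk at the largest element $\tau_{S(\tau)}$. So the right-hand side vanishes for $q>0$, and for $q=0$ it is the first sum in \eqref{eq-split}.
\end{proof}

We also use a classical observation on exterior algebras. Since $\Lambda V=\Lambda(\alpha_j^\perp)\oplus\bigl(\alpha_j\wedge\Lambda(\alpha_j^\perp)\bigr)$, the invariants of $s_j$ in $\Lambda V$ form $\Lambda(\alpha_j^\perp)$. Also $\Lambda U\cap\Lambda U'=\Lambda(U\cap U')$ for any subspaces $U$, $U'$. Hence
\begin{equation}\label{eq-ext}
(\Lambda U)^{W_J}=\Lambda(U^{W_J})\qquad\text{for every $W_J$-stable subspace }U\subseteq V.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}

Taking $U=\sigma^\perp$ in \eqref{eq-ext} gives $\Lambda(\sigma^\perp)^{W_J}=\Lambda(\sigma_J^\perp)$. That is,
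\[
(\Omega_\Sigma)_W=\Omega_{\Sigma_W}
\]
as sheaves of graded algebras. Let $\Omega_\Sigma\to\cG^\bullet$ be Godement's canonical simplicial resolution \cite[chapter II, section 6]{Godement}. It is flabby and $W$-equivariant, and it carries a product that induces the cup product. By exactness and Lemma \ref{lem-descent}, $\cG^\bullet_W$ is a multiplicative resolution of $\Omega_{\Sigma_W}$ by acyclic sheaves, with global sections $\cG^\bullet(\Sigma)^W$. Taking cohomology proves Theorem \ref{thm-main}\eqref{main-1}.

For the remaining parts, write $\Omega:=\Omega_{\Sigma_W}$, $\cL:=\cL_\Sigma$ and $\cL':=\cL_{\Sigma_W}$. We compare two bounded complexes of sheaves on $\Sigma_W$, namely
\[
\cM:=K(\cL)_W\qquad\text{and}\qquad\cK:=K(\cL').
\]
The terms of $\cK$ are flabby, and those of $\cM$ are acyclic by Lemma \ref{lem-descent}. Moreover,
\begin{equation}\label{eq-global}
H_\bullet(\cM(\Sigma_W))=\IH(\Sigma)^W,\qquad H_\bullet(\cK(\Sigma_W))=\IH(\Sigma_W).
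\end{equation}
For $\gamma=\sigma_J$, the vectors of $\gamma^\perp$ are fixed by $W_J$, and they annihilate $\cL(\sigma)$ and $\cL'(\gamma)$. So the wedge product makes $\cM$ and $\cK$ into $\Omega$-bimodules, and $d$ is right $\Omega$-linear. A right $\Omega$-linear map that preserves Koszul degree is also left $\Omega$-linear.

\begin{lemma}\label{lem-stalk}
For $\gamma=\sigma_J$, consider the subcomplex $C_\gamma:=(\Lambda V_\gamma\otimes\cL(\sigma))^{W_J}$ of $\cM(\gamma)$.
\begin{enumerate}
\item\label{stalk-1} Multiplication $C_\gamma\otimes\Omega(\gamma)\to\cM(\gamma)$ is an isomorphism of complexes.
\item\label{stalk-2} The homology of $C_\gamma$ lies in Koszul degree $0$ and equals $\overline{\cL(\sigma)}^{W_{B(\sigma)}}$. If $\gamma\ne0$, its weights are less than $\frac12\dim\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{stalk-1} follows from $V=V_\gamma\oplus\gamma^\perp$. Put $J':=J\setminus B(\sigma)$, and let $U$ be the span of the $\alpha_j$ with $j\in J'$. By Lemma \ref{lem-dom}\eqref{dom-2}, we have $U\subseteq\sigma^\perp$, $V_\gamma=V_\sigma\oplus U$ and $W_J=W_{B(\sigma)}\times W_{J'}$. The module $\cL(\sigma)$ is free over $\Sym V_\sigma$ and is annihilated by $U$. Therefore the homology of $\Lambda V_\gamma\otimes\cL(\sigma)$ is $\Lambda U\otimes\overline{\cL(\sigma)}$.

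The group $W_{J'}$ fixes $\sigma$ pointwise. So it acts trivially on $\cL(\sigma)$, by Theorem \ref{thm-L}\eqref{L-1} applied to $[\sigma]$. Also $(\Lambda U)^{W_{J'}}=\R$ by \eqref{eq-ext}. This determines the homology of $C_\gamma$. The bound on weights follows from Theorem \ref{thm-L}\eqref{L-2} if $\sigma\ne0$. If $\sigma=0$, the only weight is $0$.
\end{proof}

The next argument is modeled on the usual proof that an intersection complex is determined by its vanishing conditions.

\begin{proposition}\label{prop-exist}
There is an $\Omega$-linear chain map $\psi\colon\cM\to\cK$ that preserves both gradings and is the identity on $\cM(0)=\cK(0)=\Lambda V$. Any two such maps are homotopic.
\end{proposition}

\begin{proof}
For a subfan $\Theta\subseteq\Sigma_W$, let $E_k(\Theta)$ be the space of right $\Omega$-linear sheaf maps $\cM|_\Theta\to\cK|_\Theta$ that preserve weight and raise Koszul degree by $k$. These spaces form a complex $E(\Theta)$ with differential $\phi\mapsto d\phi-(-1)^k\phi d$. We have $E(\{0\})=\R\cdot\mathrm{id}$.

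Let $\gamma\ne0$ be a maximal cone of $\Theta$. To extend an element of $E(\Theta\setminus\{\gamma\})$ to $\Theta$ is to lift the composite $\cM(\gamma)\to\cM(\partial\gamma)\to\cK(\partial\gamma)$, in an $\Omega(\gamma)$-linear way, along the surjection $\cK(\gamma)\to\cK(\partial\gamma)$. By Lemma \ref{lem-stalk}\eqref{stalk-1}, we therefore have an exact sequence of complexes
\[
0\to\operatorname{Hom}\bigl(C_\gamma,K(\cL'(\gamma,\partial\gamma))\bigr)\to E(\Theta)\to E(\Theta\setminus\{\gamma\})\to0,
\]
where $\operatorname{Hom}$ denotes weight-preserving $\R$-linear maps. In weights at least $\frac12\dim\gamma$, the complex $C_\gamma$ is exact by Lemma \ref{lem-stalk}\eqref{stalk-2}. In the other weights, $K(\cL'(\gamma,\partial\gamma))$ is zero by Theorem \ref{thm-L}\eqref{L-2}. So the complex on the left is exact.

By induction, $H_0(E(\Sigma_W))\to H_0(E(\{0\}))=\R\cdot\mathrm{id}$ is bijective. This is the assertion.
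\end{proof}

By \eqref{eq-global}, $\psi$ induces a map $\Psi\colon\IH(\Sigma)^W\to\IH(\Sigma_W)$, and this map is independent of the choice of $\psi$.

\begin{proposition}\label{prop-qis}
The map $\psi$ is a quasi-isomorphism on every stalk. Hence $\Psi$ is bijective.
\end{proposition}

\begin{proof}
A quasi-isomorphism between bounded complexes of acyclic sheaves induces a quasi-isomorphism on global sections. So the second assertion follows from the first, which we prove at $\gamma=\sigma_J$ by induction on $\dim\gamma$. The case $\gamma=0$ is clear.

Let $\gamma\ne0$. By Lemma \ref{lem-stalk} and the freeness of $\cL'(\gamma)$, we have
\[
H_\bullet(\cM(\gamma))=\overline{\cL(\sigma)}^{W_{B(\sigma)}}\otimes\Omega(\gamma),\qquad
H_\bullet(\cK(\gamma))=\overline{\cL'(\gamma)}\otimes\Omega(\gamma).
\]
As $\psi$ is $\Omega$-linear, it suffices to treat $H_0$. We shall find a subfan $\Theta\subseteq\partial\gamma$ for which the vertical maps and the bottom map in the commutative square
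\[
\begin{array}{ccc}
H_0(\cM(\gamma))&\longrightarrow&H_0(\cK(\gamma))\\
\downarrow&&\downarrow\\
H_0(\cM(\Theta))&\longrightarrow&H_0(\cK(\Theta))
\end{array}
\]
are bijective.

Suppose first that there is some $j\in J\setminus B(\sigma)$. Take $\Theta=[\sigma_{J\setminus\{j\}}]$. The left map is bijective by Lemma \ref{lem-stalk}, the right map by \eqref{eq-product} and Lemma \ref{lem-pyramid}, and the bottom map by induction.

Suppose now that $J=B(\sigma)$, so that $\sigma\ne0$. Take $\Theta=\partial\gamma$. By Proposition \ref{prop-hybrid}\eqref{hy-2}, $\Theta$ consists of the cones $\tau_I$ with $\tau\in\partial\sigma$, $I\subseteq J$ and $(\tau,I)$ admissible. Since $\alpha_i\ge0$ on $\sigma$ for $i\notin J$, such a pair is admissible for $W$ if and only if it is admissible for the reflection group $W_J$. Thus
\[
\partial\gamma=(\partial\sigma)_{W_J},\qquad \cM|_{\partial\gamma}=\bigl(K(\cL)|_{\partial\sigma}\bigr)_{W_J}.
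\]
By Lemma \ref{lem-descent} for $\partial\sigma$ and $W_J$, the terms of $\cM|_{\partial\gamma}$ are acyclic, and $\cM(\partial\gamma)=K(\cL(\partial\sigma))^{W_J}$. So the bottom map is bijective, by the induction hypothesis and the first sentence of this proof. The left map is $\overline{\cL(\sigma)}^{W_J}\to\overline{\cL(\partial\sigma)}^{W_J}$, and the right map is $\overline{\cL'(\gamma)}\to\overline{\cL'(\partial\gamma)}$. Both are bijective by \eqref{eq-min}.
\end{proof}

\begin{proposition}\label{prop-lef}
Let $f$ be a $W$-invariant conewise linear function on $\Sigma$. Then $f\circ\pr$ is conewise linear on $\Sigma_W$, and $\Psi(fa)=(f\circ\pr)\Psi(a)$ for all $a\in\IH(\Sigma)^W$.
\end{proposition}

\begin{proof}
For dominant $\sigma$, let $m_\sigma\in V_\sigma$ be the vector that represents $f$ on $\sigma$. It is fixed by $W_{S(\sigma)}$, so it is orthogonal to $\alpha_j$ for $j\in S(\sigma)$. By Proposition \ref{prop-hybrid}\eqref{hy-1}, it represents $f\circ\pr$ on each cone $\gamma=\sigma_J$. Define $h_\gamma\colon\cM(\gamma)\to\cK(\gamma)$ by
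\[
h_\gamma(\xi):=\psi(m_\sigma\wedge\xi)-m_\sigma\wedge\psi(\xi).
\]
If $\tau_I\le\sigma_J$, then $m_\sigma-m_\tau\in\tau_I^\perp$. So the wedge product with $m_\sigma-m_\tau$ commutes with $\psi$ on the stalk at $\tau_I$. Hence the maps $h_\gamma$ commute with restrictions and define a sheaf map $h\colon\cM\to\cK$. By \eqref{eq-cartan},
\[
(dh+hd)(\xi)=\psi(f\xi)-(f\circ\pr)\psi(\xi).
\]
Taking the homology of global sections gives the result.
\end{proof}

Propositions \ref{prop-exist}, \ref{prop-qis} and \ref{prop-lef} prove Theorem \ref{thm-main}\eqref{main-2}. Now let $\Sigma$ be complete. Then $\Sigma_W$ is complete by Proposition \ref{prop-hybrid}\eqref{hy-3}. Choose bilinear maps $\beta$ on $\cL$ and $\beta'$ on $\cL'$ as in Section \ref{sec-IH}. By averaging, we may take $\beta$ to be $W$-equivariant.

\begin{proposition}\label{prop-pairing}
For $a\in\IH^{2k}(\Sigma)^W$ and $b\in\IH^{2n-2k}(\Sigma)^W$, we have $\Psi(\beta(a,b))=\beta'(\Psi(a),\Psi(b))$.
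\end{proposition}

\begin{proof}
Together with the wedge product, $\beta$ and $\beta'$ define products on $\cM$ and $\cK$ that satisfy the Leibniz rule. So there is a weight-preserving chain map
\[
\kappa\colon\cT:=\cM\otimes_\Omega\cM\to\cK,\qquad\kappa(\xi\otimes\eta):=\psi(\xi\eta)-\psi(\xi)\psi(\eta).
\]
It vanishes on the stalk at $0$. Hence it factors through the quotient $\cT'$ of $\cT$ that has zero stalk at $0$ and the same stalks as $\cT$ elsewhere.

For $\gamma\ne0$ we have $\cT'(\gamma)\cong C_\gamma\otimes\Omega(\gamma)\otimes C_\gamma$. By Lemma \ref{lem-stalk}\eqref{stalk-2}, the weights in its homology are less than $\dim\gamma+\dim\gamma^\perp=n$. Thus the weight $n$ part of $\cT'$ is an exact complex of sheaves, and its hypercohomology is zero. Since $\cK$ is flabby, its hypercohomology is $H_\bullet(\cK(\Sigma_W))$. So the map $H_\bullet(\cT(\Sigma_W))\to H_\bullet(\cK(\Sigma_W))$ induced by $\kappa$ factors through the hypercohomology of $\cT'$, and it is zero in weight $n$. Apply this to the tensor product of invariant representatives of $a$ and $b$.
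\end{proof}

This finishes the proof of Theorem \ref{thm-main}.

\subsection{Proofs of Theorem \ref{thm-ring} and Corollary \ref{cor-polytope}}

Let $\Sigma$ be simplicial. Then $\Sigma_W$ is simplicial by Proposition \ref{prop-hybrid}\eqref{hy-4}. In Koszul degree $0$, $\Psi$ is a graded linear bijection $R(\Sigma)^W\to R(\Sigma_W)$. It sends $1$ to $1$, because $\psi$ is the identity at the zero cone.

For a dominant ray $\rho$, put $f_\rho:=\sum_{\rho'\in W\rho}X_{\rho'}$. The map $\pr$ fixes $D$ pointwise and sends each $-\alpha_i^\vee$ to $0$. Evaluating on ray generators, we get $f_\rho\circ\pr=x_\rho$. By Proposition \ref{prop-lef},
\begin{equation}\label{eq-poly}
\Psi\bigl(G((f_\rho)_\rho)\bigr)=G((x_\rho)_\rho)\qquad\text{for every polynomial }G.
\end{equation}
The linear relation in $R(\Sigma_W)$ attached to $\varpi_i$ reads
\[
y_i=\sum_{\rho\subseteq D}\langle\varpi_i,v_\rho\rangle x_\rho .
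\]
So the $x_\rho$ generate $R(\Sigma_W)$, and \eqref{eq-poly} shows that $\varphi:=\Psi^{-1}$ is a ring homomorphism with $\varphi(x_\rho)=f_\rho$. Moreover $\varphi(y_i)=\sum_\rho\langle\varpi_i,v_\rho^+\rangle X_\rho$, where the sum is over all rays of $\Sigma$. Subtracting the relation $\sum_\rho\langle\varpi_i,v_\rho\rangle X_\rho=0$ gives \eqref{eq-phi}. This proves Theorem \ref{thm-ring}.

The isomorphism in Corollary \ref{cor-polytope} comes from Theorem \ref{thm-main} and Proposition \ref{prop-hybrid}\eqref{hy-5}, and it gives the inequality for $h_k$. By the hard Lefschetz theorem \cite{Karu}, multiplication by $\ell_P$ is injective on $\IH^{2k-2}(P)$ for $k\le n/2$. So $g_k(P)$ is the dimension of $\IH^{2k}(P)/\ell_P\IH^{2k-2}(P)$. The $W$-invariant part of this quotient is isomorphic to the corresponding quotient for $P\cap D$, which gives the inequality for $g_k$.

\section{An extension to quotients of toric varieties}\label{sec-var}

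Let $N\subset V$ be a $W$-stable lattice of rank $n$ for which $\Sigma$ is rational, and let $M\subset V$ be the dual lattice. Each line $\R\alpha_i$ contains nonzero vectors $m-s_im\in M$, so we may rescale $\alpha_i$ to be primitive in $M$. Then $\alpha_i^\vee\in N$, and $\Sigma_W$ is rational for $N$.

To match outer normal fans, we take the chart $U_\sigma$ of $X(\Sigma)$ to be the spectrum of the algebra spanned by the characters $\chi^m$ with $m\le0$ on $\sigma$. This differs from the usual convention by the inversion of the torus, which commutes with $W$. Let $O_\sigma\subseteq U_\sigma$ be the closed torus orbit.

Since $W\varpi_i\subseteq\varpi_i+M$, we can define
\[
c_i:=\sum_{\mu\in W\varpi_i}\chi^{\mu-\varpi_i}\in\C[M],\qquad
\theta(m):=\chi^m\prod_{i\in[r]}c_i^{\langle m,\alpha_i^\vee\rangle}\quad(m\in M).
\]

\begin{theorem}[{\cite[Theorem 6.1.1]{Lorenz}; see \cite[section 3]{CGS} for this form}]\label{thm-lorenz}
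The assignment $\chi^m\mapsto\theta(m)$ is a ring isomorphism $\C[M\cap D]\to\C[M]^W$.
\end{theorem}

Passing to fraction fields, we obtain a $W$-invariant rational map $\pi\colon X(\Sigma)\dashrightarrow X(\Sigma_W)$ with $\pi^*\chi^m=\theta(m)$. It identifies the function field of $X(\Sigma_W)$ with $\C(X(\Sigma))^W$.

We need two estimates on the exponents of $c_i$. Let $\mu\in W\varpi_i$. By (W1), $\varpi_i-\mu$ is a nonnegative combination of simple roots. If $\mu\ne\varpi_i$, then the coefficient of $\alpha_i$ is positive, since $\langle\varpi_i,\varpi_i-\mu\rangle>0$ by the Cauchy--Schwarz inequality. Therefore
\begin{align}
\langle\mu-\varpi_i,v\rangle&\le\langle\varpi_i,v^+-v\rangle&&\text{for all }v\in V,\label{eq-weak}\\
\langle\mu-\varpi_i,v\rangle&<0&&\text{if }v\in D,\ \langle\alpha_i,v\rangle>0\text{ and }\mu\ne\varpi_i.\label{eq-strict}
\end{align}

\begin{lemma}\label{lem-regular}
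Let $\sigma$ be dominant and $J=S(\sigma)$. For $i\notin J$, the function $c_i$ is regular on $U_\sigma$ and equals $1$ on $O_\sigma$. The map $\pi$ is regular on a neighborhood of $O_\sigma$, and it sends this neighborhood into $U_{\sigma_J}$. Consequently $\pi$ is a morphism.
\end{lemma}

\begin{proof}
Let $v\in\sigma$. By Lemma \ref{lem-dom}\eqref{dom-3}, $v^+\in W_Jv\subseteq\sigma$. Hence
\[
v^+-v=\sum_{j\in J}\langle\varpi_j,v^+-v\rangle\alpha_j^\vee .
\]
For $i\notin J$ the right-hand side of \eqref{eq-weak} is therefore zero, so $c_i$ is regular on $U_\sigma$. By \eqref{eq-strict} with $v=b_\sigma$, all its nonconstant terms vanish on $O_\sigma$.

Let $m\in M$ be nonpositive on $\sigma_J$, so that $\langle m,\alpha_j^\vee\rangle\ge0$ for $j\in J$. By \eqref{eq-weak}, every exponent $m'$ of the Laurent polynomial $\chi^m\prod_{j\in J}c_j^{\langle m,\alpha_j^\vee\rangle}$ satisfies
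\[
\langle m',v\rangle\le\langle m,v\rangle+\sum_{j\in J}\langle m,\alpha_j^\vee\rangle\langle\varpi_j,v^+-v\rangle=\langle m,v^+\rangle\le0 .
\]
So $\theta(m)$ is regular on the open subset of $U_\sigma$ where $\prod_{i\notin J}c_i\ne0$. This proves the second assertion. The last one follows from the $W$-invariance of $\pi$.
\end{proof}

Let $T^\circ$ be the open subset of the dense torus where no $c_i$ vanishes. It is $W$-stable, because each $wc_i$ is $c_i$ times a character. Let $\mathcal O\supset\C$ be a discrete valuation ring with fraction field $L$. For an $L$-point $z$ of the torus, define $\nu(z)\in N$ by $\langle m,\nu(z)\rangle=-\ord\chi^m(z)$. Then $z$ extends to an $\mathcal O$-point of $X(\Sigma)$ if and only if $\nu(z)\in|\Sigma|$. In that case the closed point maps to the orbit $O_\tau$ with $\nu(z)\in\tau^\circ$. The same holds for $\Sigma_W$.

The next lemma is a form of Kottwitz's description of Newton points in the adjoint quotient \cite[section 1]{Kottwitz}.

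\begin{lemma}\label{lem-trop}
For $z\in T^\circ(L)$ we have $\pr(\nu(\pi(z)))=\nu(z)^+$.
\end{lemma}

\begin{proof}
By $W$-invariance, we may assume that $v:=\nu(z)$ lies in $D$. The definition of $\theta$ gives $\nu(\pi(z))=v-\sum_it_i\alpha_i^\vee$ with $t_i=\ord c_i(z)$. By \eqref{eq-weak} we have $t_i\ge0$, and by \eqref{eq-strict} we have $t_i=0$ whenever $\langle\alpha_i,v\rangle>0$. This is the expression \eqref{eq-pr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
By Lemma \ref{lem-trop} and Proposition \ref{prop-hybrid}\eqref{hy-3}, a point $z\in T^\circ(L)$ extends to an $\mathcal O$-point of $X(\Sigma)$ if and only if $\pi(z)$ extends to an $\mathcal O$-point of $X(\Sigma_W)$. This applies in particular when $z$ is the generic point. For a dominant morphism of varieties, the valuative criterion need only be checked on discrete valuation rings of the function field of the source \cite[7.3.10]{EGA}. So $\pi$ is proper.

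Let $x\in O_\tau$ be a closed point with $\pi(x)\in O_{\sigma_J}$. Normalizing a curve through $x$ that meets $T^\circ$, we find a point $z\in T^\circ(L)$ that specializes to $x$. Then $\nu(z)\in\tau^\circ$ and $\nu(\pi(z))\in(\sigma_J)^\circ$. By Lemma \ref{lem-trop} and Proposition \ref{prop-hybrid}\eqref{hy-3}, we get $\nu(z)^+\in\sigma^\circ$, and so $\tau\in W\sigma$. Thus each fiber of $\pi$ lies in a union of orbits of equal dimension, and each irreducible component of a fiber lies in a single orbit. Such a component is complete and orbits are affine, so it is a point. Hence $\pi$ is finite.

Let $U\subseteq X(\Sigma_W)$ be a nonempty affine open set. Then $\pi^{-1}(U)$ is affine and $W$-stable. The ring $\C[\pi^{-1}(U)]^W$ is integral over $\C[U]$, and it lies in the fraction field of $\C[U]$ by Theorem \ref{thm-lorenz}. Since $U$ is normal, the two rings are equal. Therefore $\pi$ is the quotient by $W$.

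Finally, let $\Sigma$ be complete and simplicial. By \cite[Theorem 10.8 and Remark 10.9]{Danilov}, $H^*(X(\Sigma);\R)=R(\Sigma)$, where an integral conewise linear function corresponds to the class of its Cartier divisor. The same holds for $\Sigma_W$. Fix a dominant ray $\rho$. For a suitable positive multiple $f$ of $f_\rho$, averaging gives, for each dominant $\sigma$, a vector $m\in M$ that is fixed by $W_{S(\sigma)}$ and represents $f$ on $\sigma$. This vector also represents $f\circ\pr$ on $\sigma_{S(\sigma)}$. Since $\langle m,\alpha_j^\vee\rangle=0$ for $j\in S(\sigma)$, Lemma \ref{lem-regular} shows that $\theta(m)/\chi^m$ is a unit near $O_\sigma$. By $W$-invariance, $\pi$ therefore pulls the divisor of $f\circ\pr$ back to the divisor of $f$. So $\pi^*x_\rho=f_\rho=\varphi(x_\rho)$. The $x_\rho$ generate $R(\Sigma_W)$, and hence $\pi^*=\varphi$.
\end{proof}

\end{document}
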